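\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\G{\mathcal{G}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\Corr{\mathrm{Corr}}
\def\one{\mathbf{1}}

\begin{document}

\title{Stability and chaos in last-passage percolation\\ from a single conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ahlberg, Deijfen and Sfragara on last-passage percolation in the cube $[0,n]^d$. The theorem says that if every weight is redrawn with probability $t$, then the passage time $T$ is stable when $t\ll\frac1n\Var(T)$, and the geodesics are chaotic when $t\gg\frac1n\Var(T)$. We condition on the weights that are not redrawn, and estimate the variance that remains. The classical upper bound on a variance gives stability, and the classical lower bound gives chaos. No covariance formula, differentiation in $t$ or monotonicity in $t$ is needed.

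\vspace{0.3cm}

\noindent\emph{Keywords:} Last-passage percolation, chaos, Efron-Stein inequality, H\'ajek projection.

\vspace{0.2cm}

\noindent AMS 2020 Subject Classification: 60K35.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

A disordered system is called chaotic if a small change in the disorder produces a ground state that has little in common with the old one. For Gaussian disorder, Chatterjee~\cite{C14} showed that this goes hand in hand with the ground state energy having unusually small variance. It is then natural to ask how large the change must be. The question was answered by Bordenave-Lugosi-Zhivotovskiy~\cite{BLZ20} for the top eigenvector of a Wigner matrix, and by Ganguly-Hammond~\cite{GH24} for Brownian last-passage percolation.

For last-passage percolation on the lattice, Ahlberg-Deijfen-Sfragara~\cite{ADS24} expressed the critical amount of noise through the variance of the passage time, in every dimension and without exact solvability. Their proof builds on a covariance formula from their work on first-passage percolation~\cite{ADS23}. Later developments include noise sensitivity of the passage time for geometric weights~\cite{AHT26}, and tail bounds for its change under resampling in the Brownian model~\cite{B26}. The purpose of this note is to derive the theorem of~\cite{ADS24}, with its hypotheses and conclusions unchanged, from two textbook bounds on a variance.

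\subsection{Model and results}

Fix $d\ge2$. For $n\ge1$, put $V=\{0,1,\dots,n\}^d$, and let $\Gamma$ consist of the paths from $(0,\dots,0)$ to $(n,\dots,n)$ in which each step raises one coordinate by one. The vertices carry independent weights $\omega=(\omega_v)_{v\in V}$ with a common distribution $F$ on $[0,\infty)$. So that correlations are defined, $F$ is not a point mass. The {\bf passage time} is
$$
T=T(\omega)=\max_{\gamma\in\Gamma}\sum_{v\in\gamma}\omega_v,
$$
and a path achieving the maximum is a {\bf geodesic}.

To perturb the weights, take a copy $\omega'$ of $\omega$ and uniform variables $(U_v)_{v\in V}$ on $[0,1]$, all independent. For $t\in[0,1]$, set $\omega_v(t)=\omega'_v$ if $U_v\le t$, and $\omega_v(t)=\omega_v$ otherwise. We write $T_t=T(\omega(t))$, so that $T_0=T$ almost surely, and $\pi_t\subseteq V$ for the union of all geodesics of $\omega(t)$. Atoms of $F$, and hence ties between paths, are allowed.

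Throughout, $X$ is a random variable with distribution $F$. The two hypotheses of~\cite{ADS24} are the moment condition
\begin{equation}\label{moment}
\int_0^\infty\big(1-F(\sqrt x)\big)^{1/d}\,dx<\infty,
\end{equation}
which makes $X$ and $T$ square integrable, and the tail condition that $F$ has unbounded support and, for some $c>0$,
\begin{equation}\label{tail}
\Var(X\mid X>k)>c\quad\text{for every }k\ge0.
\end{equation}

\begin{theorem}[Ahlberg-Deijfen-Sfragara~\cite{ADS24}]\label{thm:main}
Let $d\ge2$ and assume~\eqref{moment}. There is a finite constant $C=C(d,F)$ with the following properties, for every $n\ge1$, $0<\alpha<\frac{n}{\Var(T)}$ and $t\in[0,1]$.
\begin{itemize}
\item[(i)] {\bf Stability:} If $t\le\alpha\frac1n\Var(T)$, then $\Corr(T_0,T_t)\ge1-C\alpha$.
\item[(ii)] {\bf Chaos:} If $t\ge\alpha\frac1n\Var(T)$ and $F$ also satisfies~\eqref{tail}, then $\E[|\pi_0\cap\pi_t|]\le C\frac n\alpha$.
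\end{itemize}
\end{theorem}

As in~\cite{ADS24}, the role of~\eqref{moment} is to provide a finite $C_0=C_0(d,F)$ such that
\begin{equation}\label{linear}
\E\bigg[\max_{\gamma\in\Gamma}\sum_{v\in\gamma}\omega_v^2\bigg]\le C_0n\quad\text{for every }n\ge1.
\end{equation}
This is Martin's linear growth bound~\cite[Theorem~2.3]{M02} for the squared weights. For directed paths it takes only a few lines, which we include in the appendix.

\subsection{Discussion}

The proof in~\cite{ADS24}, which is the only earlier one we know of, follows the system through the whole interval $[0,t]$. It writes the derivative of $s\mapsto\E[T_0T_s]$ in terms of `co-influences' of the vertices, estimates these, and integrates. To return to the endpoints of the interval, it uses that both the co-influences and the expected overlap are monotone in $s$. The derivative formula and the monotonicity are imported from~\cite{ADS23}.

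Here $t$ stays fixed, and neither result is used. Given the weights that are not redrawn, $\omega(0)$ and $\omega(t)$ are two independent samples of a static model, in which only a fraction $t$ of the weights are random. We apply to this model two familiar arguments from first-passage percolation. The first, going back to Kesten~\cite{K93}, bounds the variance from above by a sum along a geodesic. The second, in the manner of Wehr-Aizenman~\cite{WA90} and Newman-Piza~\cite{NP95}, bounds it from below by the overlap of the geodesics in two independent samples. After our conditioning, that overlap is the overlap of $\pi_0$ and $\pi_t$. The outcome is
\begin{equation}\label{sandwich}
c_0\,t\,\E[|\pi_0\cap\pi_t|]\;\le\;\Var(T)-\Cov(T_0,T_t)\;\le\;C_0\,t\,n,
\end{equation}
and the two sides are the two parts of the theorem.

What we contribute is this route, and in particular the observation that chaos is the conditional form of a classical variance lower bound. The ingredients are known. Identity~\eqref{identity} below is standard in the study of noise sensitivity, and Bhatia~\cite{B26} also proves stability, in the Brownian model, by working with the refreshed variables. From~\cite{ADS24} we keep the comparison with squared weights, the threshold at which a vertex joins a geodesic, and the one-variable inequality of Lemma~\ref{lem:hinge}. The latter is implicit in the proof of~\cite[Lemma~3.3]{ADS24} and is given a shorter proof here. It is a form of the converse Poincar\'e inequality for convex functions of Bobkov-Houdr\'e~\cite{BH97}.
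\medskip

\noindent
{\bf Outline of the paper.} Section~\ref{sec:cond} sets up the conditioning and recalls the two variance bounds. Section~\ref{sec:bounds} proves the two sides of~\eqref{sandwich}, and Theorem~\ref{thm:main} is read off in Section~\ref{sec:proof}.

\section{The conditional variance}\label{sec:cond}

Fix $t\in[0,1]$. Let $S=\{v\in V:U_v\le t\}$ be the set of redrawn vertices, and let $\G$ be the $\sigma$-algebra generated by $S$ and the weights $(\omega_v)_{v\notin S}$. Given $\G$, the configurations $\omega$ and $\omega(t)$ are fixed and equal outside $S$, while their weights in $S$ are all independent with distribution $F$. In particular, $T_0$ and $T_t$ are conditionally i.i.d., whence $\Cov(T_0,T_t)=\Var(\E[T\mid\G])\ge0$. By the law of total variance,
\begin{equation}\label{identity}
\E[\Var(T\mid\G)]=\Var(T)-\Cov(T_0,T_t)\le\Var(T).
\end{equation}

We estimate the left-hand side with the inequalities of H\'ajek~\cite{H68} and Efron-Stein-Steele~\cite{ES81,S86}. Let $f,f_1,\dots,f_m$ be square integrable functions of independent variables $X_1,\dots,X_m$, where $f_i$ does not depend on $X_i$. Then
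\begin{equation}\label{classical}
\sum_{i=1}^m\Var\big(\E[f\mid X_i]\big)\;\le\;\Var(f)\;\le\;\sum_{i=1}^m\E\big[(f-f_i)^2\big].
\end{equation}
We recall the usual proof. The martingale differences $\Delta_i=\E[f\mid X_1,\dots,X_i]-\E[f\mid X_1,\dots,X_{i-1}]$ satisfy $\Var(f)=\sum_i\E[\Delta_i^2]$. With $h_i=f-\E[f\mid (X_j)_{j\ne i}]$, independence gives $\E[f\mid X_i]-\E[f]=\E[\Delta_i\mid X_i]$ and $\Delta_i=\E[h_i\mid X_1,\dots,X_i]$. Since conditional expectations are orthogonal projections, $\Var(\E[f\mid X_i])\le\E[\Delta_i^2]\le\E[h_i^2]\le\E[(f-f_i)^2]$.

\section{Bounding the conditional variance}\label{sec:bounds}

We apply~\eqref{classical} given $\G$, regarding $T$ as a function of $(\omega_v)_{v\in S}$. Let $T^{v\to0}$ be the passage time of $\omega$ after the weight at $v$ has been set to zero.

\begin{lemma}[Upper bound]\label{lem:upper}
Under~\eqref{moment}, we have $\E[\Var(T\mid\G)]\le C_0\,t\,n$.
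\end{lemma}

\begin{proof}
The set $S$ is independent of $\omega$ and contains each vertex with probability $t$. The upper bound in~\eqref{classical} therefore gives
$$
\E[\Var(T\mid\G)]\le\E\bigg[\sum_{v\in S}(T-T^{v\to0})^2\bigg]=t\,\E\bigg[\sum_{v\in V}(T-T^{v\to0})^2\bigg].
$$
If $\gamma$ is any one geodesic of $\omega$, then $0\le T-T^{v\to0}\le\omega_v\one_{\{v\in\gamma\}}$. So the last sum is at most $\sum_{v\in\gamma}\omega_v^2$, and~\eqref{linear} applies.
\end{proof}

The lower bound uses one fact about a single weight. For $a,b\ge0$, let
$$
q(a,b)=\min\{\P(X\ge a),\P(X\ge b)\}.
$$

\begin{lemma}\label{lem:hinge}
Assume~\eqref{moment} and~\eqref{tail}, and let $c_0=\min\{c,\Var(X)\}>0$. For all $a,b\ge0$,
$$
\Cov\big((X-a)_+,(X-b)_+\big)\ge c_0\,q(a,b).
$$
\end{lemma}

\begin{proof}
Say $a\le b$, and write $Y=(X-b)_+$ and $(X-a)_+=Y+Z$. Then $Z\le b-a$, with equality when $Y>0$, so $\E[YZ]=(b-a)\E[Y]\ge\E[Y]\E[Z]$. As $Y=X-b$ on $\{X\ge b\}$, it follows that
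$$
\Cov(Y+Z,Y)\ge\Var(Y)\ge\P(X\ge b)\,\Var(X\mid X\ge b).
$$
The last variance equals $\Var(X)$ if $b=0$. If $b>0$ it is at least $c$, by letting $k\uparrow b$ in~\eqref{tail}.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Under~\eqref{moment} and~\eqref{tail}, we have $\E[\Var(T\mid\G)]\ge c_0\,t\,\E[|\pi_0\cap\pi_t|]$.
\end{lemma}

\begin{proof}
Define the threshold
$$
k_v=T^{v\to0}-\max_{\gamma\in\Gamma:\,v\in\gamma}\ \sum_{u\in\gamma\setminus\{v\}}\omega_u\ \ge0,
$$
which does not depend on $\omega_v$. The heaviest path through $v$ has weight $T^{v\to0}+\omega_v-k_v$, and $T$ is the larger of this number and $T^{v\to0}$. Thus
\begin{equation}\label{threshold}
T=T^{v\to0}+(\omega_v-k_v)_+\qquad\text{and}\qquad v\in\pi_0\iff\omega_v\ge k_v.
\end{equation}
Let $k_v'$ be the corresponding threshold for $\omega(t)$.

Condition on $\G$ and take $v\in S$. Then $\omega_v$ is independent of $(T^{v\to0},k_v)$, and $k_v,k_v'$ are independent with a common law $\mu_v$. By~\eqref{threshold}, $\E[T\mid\G,\omega_v]$ equals $\int(\omega_v-a)_+\,d\mu_v(a)$ plus a $\G$-measurable term. By Fubini's theorem and Lemma~\ref{lem:hinge}, its variance given $\G$ is
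$$
\iint\Cov\big((X-a)_+,(X-b)_+\big)\,d\mu_v(a)\,d\mu_v(b)\ \ge\ c_0\,\E[q(k_v,k_v')\mid\G].
$$
Inserting this in the lower bound in~\eqref{classical} and taking expectations, we get
$$
\E[\Var(T\mid\G)]\ge c_0\sum_{v\in V}\E\big[\one_{\{v\in S\}}\,q(k_v,k_v')\big].
$$
Finally, the pair $(k_v,k_v')$ is independent of $(U_v,\omega_v,\omega_v')$, and both $\omega_v$ and $\omega_v(t)$ have distribution $F$. Hence
$$
\E\big[\one_{\{v\in S\}}\,q(k_v,k_v')\big]=t\,\E[q(k_v,k_v')]\ge t\,\P\big(\omega_v\ge k_v,\ \omega_v(t)\ge k_v'\big),
$$
and the last probability is $\P(v\in\pi_0\cap\pi_t)$ by~\eqref{threshold}.
\end{proof}

\section{From stability to chaos}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}, part~(i)}

For $t\le\alpha\frac1n\Var(T)$, the identity in~\eqref{identity} and Lemma~\ref{lem:upper} yield
$$
1-\Corr(T_0,T_t)=\frac{\E[\Var(T\mid\G)]}{\Var(T)}\le\frac{C_0\,t\,n}{\Var(T)}\le C_0\,\alpha.
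$$

\subsection{Proof of Theorem~\ref{thm:main}, part~(ii)}

For $t\ge\alpha\frac1n\Var(T)$, Lemma~\ref{lem:lower} and the inequality in~\eqref{identity} yield
$$
\E[|\pi_0\cap\pi_t|]\le\frac{\Var(T)}{c_0\,t}\le\frac{n}{c_0\,\alpha}.
$$
The theorem follows with $C=C_0$, increased to $\max\{C_0,1/c_0\}$ when~\eqref{tail} holds.\qed

\appendix

\section{Appendix: The linear bound~\eqref{linear}}

For completeness we prove~\eqref{linear}, using Martin's reduction to Bernoulli weights~\cite{M02}. Let $\xi=(\xi_v)_{v\in V}$ be i.i.d.\ Bernoulli variables with mean $p$, and let $m\ge1$ be an integer. If $T(\xi)\ge m$, then $m\le dn+1$ and some $m$ vertices of weight one lie on a common path. Along the path, each of their $d$ coordinates forms a non-decreasing sequence in $\{0,\dots,n\}$. So there are at most $\binom{n+m}{m}^d\le(e(d+2)n/m)^{dm}$ choices for these vertices. With $r=e(d+2)np^{1/d}$, a union bound gives $\P(T(\xi)\ge m)\le(r/m)^{dm}$. Since $dm\ge2$,
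$$
\E[T(\xi)]\le\sum_{m\ge1}\min\{1,r^2/m^2\}\le\int_0^\infty\min\{1,r^2/y^2\}\,dy=2r.
$$
Now write $\omega_v^2=\int_0^\infty\one_{\{\omega_v>\sqrt x\}}\,dx$ and bound the maximum of the integrals by the integral of the maxima. This gives~\eqref{linear} with
$$
C_0=2e(d+2)\int_0^\infty\big(1-F(\sqrt x)\big)^{1/d}\,dx.
$$

\end{document}
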